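\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\radii}{\textup{radii}}

\begin{document}

\title[Radii of compact disc packings and Dickson's lemma]{A short proof that compact packings of the plane with discs of $n$ sizes admit finitely many configurations of radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary: 05B40, Secondary: 52C26, 52C15}

\begin{abstract}
A packing of discs in the plane is called compact if each disc is surrounded by a ring of discs that touch it, each of which also touches the next.

Messerschmidt proved that, for each $n$, the compact packings with exactly $n$ sizes of disc have only finitely many sets of radii, up to scaling. We give a short, self-contained proof. To each such packing we attach $n^{4}$ non-negative integers that count angles. Packings with non-proportional radii receive incomparable arrays, and the theorem follows from Dickson's lemma.
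\end{abstract}

\maketitle

\section{Introduction}

A \emph{packing} is a set $P$ of closed discs in the plane whose interiors are pairwise disjoint, and $\radii(P)$ is the set of radii of its discs. A \emph{corona} of a disc $C\in P$ is a cyclic sequence $D_{0},\ldots,D_{m-1}\in P$ that runs once around $C$, with each $D_{k}$ tangent to $C$ and to $D_{k+1}$ (indices modulo $m$). Running once around $C$ means that the $m$ triangles spanned by the centers of $C,D_{k},D_{k+1}$ cover a neighborhood of the center of $C$ without overlapping.\footnote{This part of the definition is often left tacit. It is used in \cite[Section~2.4]{Mes24}, where the angles at the center of a corona add up to $2\pi$. Without it, any three mutually tangent discs would form a compact packing.}

The packing $P$ is \emph{compact} if each of its discs has a corona, and it is a \emph{compact $n$-packing} if moreover $|\radii(P)|=n$. Put
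\[
\Pi_{n}:=\{\radii(P): P\text{ is a compact $n$-packing and }\max\radii(P)=1\}.
\]
Our purpose is to give a simpler proof of the following theorem of Messerschmidt \cite[Theorem~1.1]{Mes24}.

\begin{thm}\label{thm:main}
The set $\Pi_{n}$ is finite for every $n\in\N$.
\end{thm}

We begin with the history of this result. Kennedy \cite{Ken06} found that $|\Pi_{2}|=9$. Messerschmidt \cite{Mes20} showed that $\Pi_{3}$ is finite and conjectured Theorem~\ref{thm:main}, and Fernique, Hashemi and Sizova \cite{FHS21} obtained the exact value $|\Pi_{3}|=164$. After the theorem was proved in \cite{Mes24}, Kikianty and Messerschmidt \cite{KM23} extended the method to certain classes of compact sphere packings in any dimension, recovering the planar theorem as a special case. We know of no other proof for general $n$.

\medskip

The proofs in \cite{Mes24,KM23} have two parts. One shows that the combinatorial types of suitably chosen coronas determine the radii. The other, which is the harder, shows that only finitely many types can occur. The obstacle there is that a disc has many neighbors when these are much smaller than itself, so ratios of radii have to be bounded uniformly over all packings. For $n=3$ this is \cite[Lemma~6.1]{FHS21}. For general $n$ it takes a strong induction on the number of sizes, in which sizes are merged and a ``bootstrapping lemma'' transfers bounds from one stage to the next. Since merging sizes need not produce a packing, the induction runs over a larger class of abstract objects, the ``essential sets''.

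\medskip

The approach taken here makes the harder part unnecessary. We do not bound the length of any corona or any ratio of radii, and $n$ stays fixed throughout. The point is that the uniqueness argument does not need the angle counts of two packings to be \emph{equal}. Provided that the coronas of the largest discs are counted too, it works as soon as the counts of one packing are \emph{at most} those of the other. Among infinitely many packings, two are always related in this way.

Section~\ref{sec:prelim} proves two standard geometric facts. Section~\ref{sec:comparison} defines the angle counts and proves the uniqueness statement, Lemma~\ref{lem:comparison}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

The ingredients are known. Vectors that count the angles in a corona appear in \cite{Mes20} and \cite{FHS21}. Looking at an extremal ratio of two assignments of radii is the classical maximum principle of circle packing (see \cite{Ste05}). It is applied to sizes of discs, together with connectedness of the packing, in \cite[Theorems~3.2 and~4.2, Lemma~5.1]{Mes24}, and Lemma~\ref{lem:comparison} is a variant of that argument. Deducing finiteness from incomparability goes back to Dickson's work on odd perfect numbers \cite{Dic13}. Our contribution is the observation that the angle counts form an antichain, so that Dickson's lemma replaces the induction.

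Like \cite{Mes24}, we obtain no explicit bound for $|\Pi_{n}|$.

\section{Preliminaries}\label{sec:prelim}

We write $\N_{0}:=\N\cup\{0\}$. Inequalities between vectors or arrays are understood entry by entry.

\subsection{Angles}

The centers of three mutually tangent discs in a packing, with radii $c,a,b$, span a triangle with sides $c+a$, $c+b$ and $a+b$. We call it a \emph{contact triangle}. By the half-angle formula, its angle at the center of the first disc is $\theta(a/c,b/c)$, where
\[
\theta(x,y):=2\arcsin\sqrt{\frac{x}{1+x}\cdot\frac{y}{1+y}}\qquad(x,y>0).
\]
All we need is that $\theta$ is positive and strictly increasing in each variable.

\subsection{Contact graphs}

The \emph{contact graph} of a packing has the centers of the discs as vertices, and the segments joining centers of tangent discs as edges. Compact packings are often defined by requiring this graph to triangulate the plane, as in \cite{FHS21,KM23}, and with that definition the next lemma is immediate. For completeness we derive it from the definition by coronas.

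\begin{lem}\label{lem:graph}
The contact graph of a compact $n$-packing is connected, and the discs tangent to any given disc, taken in cyclic order, form a corona of it.
\end{lem}

\begin{proof}
An edge meets no discs other than the two that define it, so edges meet only at common endpoints. As there are finitely many radii, a bounded set meets only finitely many discs and edges. We thus have a locally finite plane graph without isolated vertices, and the boundary of each face is a non-empty union of edges.

We claim that each face $F$ is the interior of a contact triangle. For each vertex $v\in\partial F$, the triangles of a corona cover a neighborhood of $v$, so $F$ meets one of them, say $T_{v}$. Being connected and disjoint from all edges, $F$ lies in the interior of $T_{v}$. Contact triangles have finitely many possible areas, so among the $T_{v}$ there is one, $T$, of least area. If a vertex $w\in\partial F$ were interior to $T$, then the edges at $w$ would lie in $T$, giving $T_{w}\subsetneq T$. Hence every vertex on $\partial F$ is a corner of $T$. So $\partial F\subseteq\partial T$, and $F$ is the whole interior of $T$.

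Consecutive edges at a vertex are therefore two sides of a triangular face, which gives the second assertion. For the first, the segment between any two vertices is covered by finitely many closed faces, and closed faces that meet share a vertex.
\end{proof}

\section{Angle counts and the comparison lemma}\label{sec:comparison}

In this section we record finitely many coronas of a packing in an array of integers, and show that comparable arrays force equal radii.

Fix $n\in\N$ and $S:=\{0,\ldots,n-1\}$. Let $P$ be a compact $n$-packing with radii $r_{0}<\dots<r_{n-1}$, and give each disc of radius $r_{i}$ the \emph{label} $i$. We say that labels $i$ and $j$ \emph{touch in $P$} if some disc labeled $i$ is tangent to some disc labeled $j$.

\begin{defn}\label{def:count}
For each ordered pair $(i,j)$ of labels that touch in $P$, choose one disc labeled $i$ that is tangent to a disc labeled $j$. List all discs tangent to the chosen disc in cyclic order as $D_{0},\ldots,D_{m-1}$, and for $a,b\in S$ put
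\[
N_{P}(i,j,a,b):=\bigl|\{k\in\mathbb{Z}/m\mathbb{Z}: D_{k}\text{ has label }a\text{ and }D_{k+1}\text{ has label }b\}\bigr|.
\]
If $i$ and $j$ do not touch in $P$, put $N_{P}(i,j,a,b):=0$. We call $N_{P}\in\N_{0}^{n^{4}}$ the \emph{angle count} of $P$. The choices are arbitrary, and are fixed once for each $P$.
\end{defn}

By Lemma~\ref{lem:graph} each of these lists is a corona, so adding the angles at the center of the chosen disc gives
\begin{equation}\label{eq:sum}
\sum_{a,b\in S}N_{P}(i,j,a,b)\,\theta\Bigl(\frac{r_{a}}{r_{i}},\frac{r_{b}}{r_{i}}\Bigr)=
\begin{cases}
2\pi & \text{if $i$ and $j$ touch in $P$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}

\begin{lem}[The Comparison Lemma]\label{lem:comparison}
Let $P$ and $Q$ be compact $n$-packings with radii $r_{0}<\dots<r_{n-1}=1$ and $s_{0}<\dots<s_{n-1}=1$, respectively. If $N_{P}\leq N_{Q}$, then $\radii(P)=\radii(Q)$.
\end{lem}

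\begin{proof}
Let $J$ be the set of labels $i$ at which $s_{i}/r_{i}$ is least, and suppose that $J\neq S$. Every label occurs in $P$ and the contact graph of $P$ is connected, so some $i\in J$ and some $j\notin J$ touch in $P$. By the definition of $J$,
\[
\frac{r_{a}}{r_{i}}\leq\frac{s_{a}}{s_{i}}\quad\text{for all }a\in S,\qquad\text{and}\qquad\frac{r_{j}}{r_{i}}<\frac{s_{j}}{s_{i}}.
\]
The disc of $P$ chosen for $(i,j)$ has a neighbor labeled $j$, so $N_{P}(i,j,j,b)\geq1$ for some $b$. Using in turn \eqref{eq:sum} for $P$, the strict monotonicity of $\theta$, the hypothesis $N_{P}\leq N_{Q}$, and \eqref{eq:sum} for $Q$, we get
\begin{align*}
2\pi&=\sum_{a,b\in S}N_{P}(i,j,a,b)\,\theta\Bigl(\frac{r_{a}}{r_{i}},\frac{r_{b}}{r_{i}}\Bigr)\\
&<\sum_{a,b\in S}N_{P}(i,j,a,b)\,\theta\Bigl(\frac{s_{a}}{s_{i}},\frac{s_{b}}{s_{i}}\Bigr)\\
&\leq\sum_{a,b\in S}N_{Q}(i,j,a,b)\,\theta\Bigl(\frac{s_{a}}{s_{i}},\frac{s_{b}}{s_{i}}\Bigr)\leq2\pi.
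\end{align*}
This contradiction shows that $J=S$. Hence $s_{i}/r_{i}=s_{n-1}/r_{n-1}=1$ for all $i\in S$.
\end{proof}

\section{Dickson's lemma and proof of the main result}\label{sec:main}

It remains to find two packings with comparable angle counts.

\begin{lem}[Dickson \cite{Dic13}]\label{lem:dickson}
Let $d\in\N$. For every infinite sequence $v_{1},v_{2},\ldots$ in $\N_{0}^{d}$ there are indices $k<l$ with $v_{k}\leq v_{l}$.
\end{lem}

\begin{proof}
Every infinite sequence in $\N_{0}$ has an infinite non-decreasing subsequence: take a least term, then a least term among those that follow it, and so on. Pass to such a subsequence in each of the $d$ coordinates in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Pi_{n}$ were infinite, there would be compact $n$-packings $P_{1},P_{2},\ldots$, all with largest radius $1$, whose sets of radii are pairwise distinct. Lemma~\ref{lem:dickson} with $d=n^{4}$ gives $k<l$ with $N_{P_{k}}\leq N_{P_{l}}$. Then $\radii(P_{k})=\radii(P_{l})$ by Lemma~\ref{lem:comparison}, a contradiction.
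\end{proof}

\begin{rem}
The fundamental sets of \cite{Mes24} leave out the coronas of the largest discs, which are not needed to determine the radii. For Lemma~\ref{lem:comparison} they are indispensable. Let $P$ and $Q$ arise from the hexagonal and the square packing of unit discs, respectively, by inscribing a disc in every hole. The corona of a small disc consists of three unit discs in $P$ and of four in $Q$, so $N_{P}\leq N_{Q}$ holds in all entries with $i=0$, although the radii differ. It is the unit discs, with twelve neighbors in $P$ and eight in $Q$, that make $N_{P}$ and $N_{Q}$ incomparable.
\end{rem}

\begin{thebibliography}{FHS21}

\bibitem[Dic13]{Dic13}
L.~E. Dickson, \emph{Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math. \textbf{35} (1913), 413--422.

\bibitem[FHS21]{FHS21}
T.~Fernique, A.~Hashemi, and O.~Sizova, \emph{Compact packings of the plane with three sizes of discs}, Discrete Comput. Geom. \textbf{66} (2021), 613--635.

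\bibitem[Ken06]{Ken06}
T.~Kennedy, \emph{Compact packings of the plane with two sizes of discs}, Discrete Comput. Geom. \textbf{35} (2006), 255--267.

\bibitem[KM23]{KM23}
E.~Kikianty and M.~Messerschmidt, \emph{On compact packings of Euclidean space with spheres of finitely many sizes}, arXiv:2305.00758 (2023).

\bibitem[Mes20]{Mes20}
M.~Messerschmidt, \emph{On compact packings of the plane with circles of three radii}, Comput. Geom. \textbf{86} (2020), 101564.

\bibitem[Mes24]{Mes24}
M.~Messerschmidt, \emph{The number of configurations of radii that can occur in compact packings of the plane with discs of $n$ sizes is finite}, Discrete Comput. Geom. \textbf{71} (2024), 667--682. Statement numbers refer to arXiv:2110.15831.

\bibitem[Ste05]{Ste05}
K.~Stephenson, \emph{Introduction to circle packing: The theory of discrete analytic functions}, Cambridge University Press, Cambridge, 2005.

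\end{thebibliography}

\end{document}
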